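\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\la}{\lambda}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\W}{\mathbb{W}}

\title{A Short Proof of the Nath--Sellers Conjecture\\ on Simultaneous Core Partitions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Nath and Sellers conjectured a formula for the largest size of an $(s,ms-1,ms+1)$-core partition, and Sha and Xiong established it by a long case analysis. In this paper, we give a short proof, which also determines all the maximal partitions. We encode each partition by a cyclic word of $s$ integers between $-m$ and $m$, so that its size becomes a quadratic form. Convexity then determines the entries of a maximal word, and an inequality for four numbers determines their order.
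\end{abstract}

\section{Introduction}

A \emph{partition} $\la=(\la_1,\ldots,\la_\ell)$ is a weakly decreasing sequence of positive integers, and its \emph{size} is $|\la|=\la_1+\cdots+\la_\ell$. Its \emph{Young diagram} has $\la_i$ left-justified boxes in row $i$. Transposing the diagram gives the \emph{conjugate} partition $\la'$. The \emph{hook length} of the box $(i,j)$ is $\la_i-j+\la'_j-i+1$. We call $\la$ an \emph{$s$-core partition} if none of its hook lengths is divisible by $s$, and an \emph{$(s_1,\ldots,s_r)$-core partition} if it is an $s_i$-core for every $i$. For instance, $(3,1)$ has hook lengths $4,2,1,1$, so it is a $(3,5,7)$-core partition.

Core partitions come from the modular representation theory of symmetric groups (see \cite{JK}). For coprime $s_1$ and $s_2$, Anderson \cite{And} counted the $(s_1,s_2)$-core partitions, Olsson and Stanton \cite{OS} found their largest size, and Johnson \cite{Joh} and Wang \cite{Wang} found their average size. With three or more moduli, the largest size is known for special families. Yang, Zhong and Zhou \cite{YZZ} settled the case $(s,s+1,s+2)$, confirming a conjecture of Amdeberhan \cite{Amd}. Their result was extended to $(s,s+1,\ldots,s+p)$ by Xiong \cite{Xio} and to $(s,s+d,s+2d)$ by Cho, Lee and Nam \cite{CLN}.

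This paper concerns another extension, conjectured by Nath and Sellers \cite{NS} and first proved by Sha and Xiong \cite{SX}. Throughout, $s\ge2$ and $m\ge1$ are integers (the only $1$-core is the empty partition).

\begin{theorem}[see \cite{NS,SX}]\label{main}
The maximum of $|\la|$ over all $(s,ms-1,ms+1)$-core partitions $\la$ equals
\[
\begin{cases}
\dfrac{m^2t(t-1)(t^2-t+1)}{6} & \text{if } s=2t-1;\\[2ex]
\dfrac{m^2(t-1)^2(t^2-2t+3)}{6}-\dfrac{m(t-1)^2}{2} & \text{if } s=2t-2.
\end{cases}
\]
It is attained exactly by the partition with $\beta$-set $\cL_m(s)$ (see Definitions \ref{def:beta} and \ref{def:L}) and by its conjugate. These two partitions are distinct, except when $s=2$, or when $m=1$ and $s$ is odd.
\end{theorem}

\begin{remark}
The statement in \cite{SX} speaks of two maximal partitions without listing the exceptions. In the exceptional cases the two coincide. For example, when $s=2$ the only maximal partition is the staircase $(m-1,\ldots,2,1)$.
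\end{remark}

\begin{example}\label{ex:intro}
For $s=5$ and $m=3$, the largest size is $63$. The maximal partitions are $(12,9,9,6,6,3,3,3,2,2,2,2,1,1,1,1)$ and $(16,12,8,5,5,5,3,3,3,1,1,1)$.
\end{example}

To our knowledge, \cite{SX} contains the only earlier proof for general $m$. It enlarges the class of $\beta$-sets and then moves beads on the $ms$-abacus within a row, between rows and in columns, with many cases at each stage. The proof below uses no result of \cite{NS} or \cite{SX}. It assumes only the textbook facts in Lemma \ref{lem:standard}.

Our coordinates are not new. Up to a shift and a reindexing, they are the $z$-coordinates of Johnson \cite{Joh}, who also used their cyclic symmetry. Wang \cite{Wang} and Baek, Nam and Yu \cite{BNY} observed that a suitable third modulus simply bounds these coordinates, and used this for enumeration. That the size of a core is a quadratic function appears in \cite{GKS,Joh,Wang}. Our contribution is the maximization in Section \ref{sec:adjust}. Its first step is a convexity argument, a device also used in \cite{SX}. Its second step looks at alternating quadruples on a cycle, in the spirit of Even-Zohar's formula \cite{EZ} for the size of an $(s_1,s_2)$-core partition.

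The paper is organized as follows. Section \ref{sec:beta} reviews $\beta$-sets and the $s$-abacus. Section \ref{sec:words} turns $(s,ms-1,ms+1)$-core partitions into cyclic words, and Section \ref{sec:size} expresses the size in terms of the word. In Section \ref{sec:adjust}, we find the maximal words and prove Theorem \ref{main}.

\section{$\beta$-sets and the $s$-abacus}\label{sec:beta}

In this section, we describe an $s$-core partition by the heights of the columns of its abacus.

\begin{definition}\label{def:beta}
The \emph{$\beta$-set} of $\la=(\la_1,\ldots,\la_\ell)$ is the set $\beta(\la)=\{\la_i+\ell-i:1\le i\le\ell\}$ of its first-column hook lengths. We write $X(\la)=\beta(\la)\cup\{-1,-2,-3,\ldots\}$.
\end{definition}

Every finite set of positive integers is the $\beta$-set of exactly one partition.

\begin{lemma}[see {\cite[Section 2.7]{JK}} and {\cite[Section I.1]{Mac}}]\label{lem:standard}
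Let $X=X(\la)$ and $h=\max X$.
\begin{enumerate}
\item[(1)] The boxes of $\la$ are in bijection with the pairs of integers $(x,y)$ such that $x\in X$, $y\notin X$ and $y<x$, and the box corresponding to $(x,y)$ has hook length $x-y$. Hence $\la$ is a $u$-core if and only if $x-u\in X$ for all $x\in X$.
\item[(2)] $X(\la')=\{h-y: y\in\Z\setminus X\}$.
\end{enumerate}
\end{lemma}

Let $\la$ be an $s$-core. By Lemma \ref{lem:standard}(1), for each $i\in\Z$ there is an integer $a_i$, the \emph{$i$-th height} of $\la$, such that for all $q\in\Z$,
\begin{equation}\label{eq:height}
i+qs\in X(\la)\iff q<a_i.
\end{equation}
We have $a_0=0$ and $a_{i+s}=a_i-1$. For $0<i<s$, the height $a_i$ counts the elements of $\beta(\la)$ congruent to $i$ modulo $s$, that is, the beads in column $i$ of the $s$-abacus. Each choice of nonnegative integers $a_1,\ldots,a_{s-1}$ arises from exactly one $s$-core.

\begin{lemma}\label{lem:heights}
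If $\la$ is an $s$-core with heights $a_i$, then
\[
|\la|=\frac12\sum_{0\le i<j\le s-1}(a_j-a_i)(a_j-a_i+1).
\]
\end{lemma}

\begin{proof}
We count the pairs $(x,y)$ of Lemma \ref{lem:standard}(1) by their residues modulo $s$, which are distinct since $\la$ is an $s$-core. Fix $0\le i<j\le s-1$ and put $d=a_j-a_i$. The pairs $(j+qs,\,i+rs)$ are those with $a_i\le r\le q<a_j$, and the pairs $(i+qs,\,j+rs)$ are those with $a_j\le r<q<a_i$. If $d\ge0$, there are $\binom{d+1}{2}$ of the first kind and none of the second. If $d<0$, there are none of the first kind and $\binom{-d}{2}$ of the second. In both cases the total is $d(d+1)/2$.
\end{proof}

\section{The words of $(s,ms-1,ms+1)$-core partitions}\label{sec:words}

Next, we pass from the heights to their differences.

\begin{definition}
The \emph{word} of an $s$-core $\la$ is $e(\la)=(e_1,\ldots,e_s)$, where $e_i=a_i-a_{i-1}$. Let
\[
\W=\{(e_1,\ldots,e_s)\in\Z^s:\ e_1+\cdots+e_s=-1 \text{ and } |e_i|\le m \text{ for all } i\}.
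\]
We read the subscripts of a word modulo $s$ and picture its positions on a circle. A \emph{rotation} of $e$ is a word $(e_{r+1},\ldots,e_{r+s})$, and the \emph{reversal} of $e$ is $(e_s,\ldots,e_1)$.
\end{definition}

\begin{lemma}\label{lem:words}
\leavevmode
\begin{enumerate}
\item[(1)] An $s$-core $\la$ is an $(s,ms-1,ms+1)$-core if and only if $e(\la)\in\W$.
\item[(2)] Every word in $\W$ is a rotation of $e(\la)$ for exactly one $s$-core $\la$.
\item[(3)] For an $s$-core $\la$, the word $e(\la')$ is a rotation of the reversal of $e(\la)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The entries of $e(\la)$ sum to $a_s-a_0=-1$. Subtracting $ms\pm1$ from $i+qs$ gives $(i\mp1)+(q-m)s$. So by Lemma \ref{lem:standard}(1) and \eqref{eq:height}, $\la$ is an $(ms\pm1)$-core if and only if $a_i-m\le a_{i\mp1}$ for all $i$. Together, the two conditions say that $|e_i|\le m$ for all $i$.

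(2) This is the cycle lemma \cite{DM}. The map $\la\mapsto e(\la)$ is a bijection from the $s$-cores to the integer words with sum $-1$ whose first $s-1$ partial sums are nonnegative. Let $e\in\W$ and $b_i=e_1+\cdots+e_i$. For $1\le r\le s$, the rotation $(e_{r+1},\ldots,e_{r+s})$ is such a word if and only if $b_i\ge b_r$ for $r<i\le s$ and $b_i-1\ge b_r$ for $1\le i<r$. This holds for exactly one $r$, the first index at which $b_1,\ldots,b_s$ attains its minimum.

(3) By Lemma \ref{lem:standard}(2) and \eqref{eq:height}, we have $i+qs\in X(\la')$ if and only if $-q\ge a_{h-i}$. Thus the $i$-th height of $\la'$ is $1-a_{h-i}$, and the $i$-th entry of $e(\la')$ is $e_{h+1-i}$.
\end{proof}

We now introduce the candidate for the maximum.

\begin{definition}\label{def:L}
Let
\[
\cL_m(s)=\{i+qs:\ 1\le i\le s-1,\ \ 0\le q<\min(mi,\ m(s-i)-1)\},
\]
and let $\Lambda$ be the partition with this $\beta$-set.
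\end{definition}

\begin{remark}
The upper bound on $q$ is equivalent to $\lfloor q/m\rfloor+1\le i\le s-1-\lfloor (q+1)/m\rfloor$. Drawn on the $ms$-abacus, these inequalities describe the union of $m$ pyramids by which $\cL_m(s)$ is defined in \cite{NS,SX}.
\end{remark}

Put $k=\lfloor (s-1)/2\rfloor$ and $n=\lfloor s/2\rfloor$, so that $k+n+1=s$. The partition $\Lambda$ is the $s$-core with heights $a_i=mi$ for $0\le i\le k$ and $a_i=m(s-i)-1$ for $k<i\le s$. Its word is therefore
\begin{equation}\label{eq:estar}
e^*=(\underbrace{m,\ldots,m}_{k},\,c,\,\underbrace{-m,\ldots,-m}_{n})\in\W,
\qquad
c=\begin{cases}-1&\text{if $s$ is odd;}\\ m-1&\text{if $s$ is even.}\end{cases}
\end{equation}

\begin{example}
The partitions in Example \ref{ex:intro} have heights $(a_0,\ldots,a_5)=(0,3,6,5,2,-1)$ and $(0,3,6,3,0,-1)$. Their words are $e^*=(3,3,-1,-3,-3)$ and $(3,3,-3,-3,-1)$.
\end{example}

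\section{The size as a quadratic form}\label{sec:size}

\begin{definition}
For $1\le p<q\le s$, let $w_{pq}=(q-p)(s-q+p)$. For $e\in\Z^s$, define
\[
f(e)=-\frac12\sum_{1\le p<q\le s}w_{pq}\,e_pe_q.
\]
\end{definition}

The weight $w_{pq}$ is the product of the lengths of the two arcs between $p$ and $q$. Hence $f$ is invariant under rotation.

\begin{lemma}\label{lem:size}
Let $e\in\W$ and $b_i=e_1+\cdots+e_i$, with $b_0=0$. Then
\[
f(e)=\frac12\sum_{0\le i<j\le s-1}(b_j-b_i)(b_j-b_i+1).
\]
In particular, $|\la|=f(e(\la))$ for every $(s,ms-1,ms+1)$-core partition $\la$.
\end{lemma}

\begin{proof}
Let $I=\{i+1,\ldots,j\}\subseteq\{1,\ldots,s\}$. Since the entries of $e$ sum to $-1$,
\[
(b_j-b_i)(b_j-b_i+1)=-\Big(\sum_{p\in I}e_p\Big)\Big(\sum_{q\notin I}e_q\Big).
\]
For $p<q$, the product $e_pe_q$ occurs on the right when $I$ contains exactly one of $p,q$, that is, when exactly one of $i,j$ lies in $\{p,\ldots,q-1\}$. There are $w_{pq}$ such pairs $0\le i<j\le s-1$, which proves the identity. The last claim follows from Lemma \ref{lem:heights}.
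\end{proof}

\section{Adjustments in a word}\label{sec:adjust}

By Lemmas \ref{lem:words} and \ref{lem:size}, it remains to maximize $f$ on the finite set $\W$. First, we adjust the values of the entries.

\begin{lemma}\label{lem:values}
If $e$ maximizes $f$ on $\W$, then $e$ is a rearrangement of $e^*$.
\end{lemma}

\begin{proof}
Suppose that $|e_p|<m$ and $|e_q|<m$ for some $p<q$. Let $\delta$ have $1$ in position $p$, $-1$ in position $q$ and $0$ elsewhere. Then $e\pm\delta\in\W$ and
\[
f(e+\delta)+f(e-\delta)=2f(e)+2f(\delta)=2f(e)+w_{pq}>2f(e),
\]
a contradiction. So the numbers $e_i+m$ lie in $[0,2m]$, and all but at most one of them equal $0$ or $2m$. Their sum is $ms-1=2mk+(c+m)$, where $0\le c+m<2m$. By uniqueness of division with remainder, $k$ of them equal $2m$, one equals $c+m$, and the rest equal $0$.
\end{proof}

Next, we adjust the order of the entries.

\begin{lemma}\label{lem:order}
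Among the rearrangements of $e^*$, the function $f$ is largest exactly at the rotations of $e^*$ and the rotations of its reversal.
\end{lemma}

\begin{proof}
We have $w_{pq}=(s-1)+(q-p-1)(s-q+p-1)$, and the last product counts the chords of the circle that cross the chord $pq$. Any four positions span exactly one pair of crossing chords. Therefore
\begin{equation}\label{eq:cross}
-2f(e)=(s-1)\sum_{p<q}e_pe_q+\sum_{p<q<u<v}(e_pe_u+e_qe_v).
\end{equation}
The first sum is the same for all rearrangements, so we must minimize the second.

Take a rearrangement of $e^*$ and any four positions. At least three of the four entries are $\pm m$, so we can name the entries $x,x,y,z$ with $x=\pm m$. Splitting them into two pairs and adding the two products gives one of the values
\[
x(y+z),\qquad x(y+z),\qquad x^2+yz=x(y+z)+(x-y)(x-z).
\]
Here $(x-y)(x-z)\ge0$, because $|y|,|z|\le m$. The corresponding term of the second sum in \eqref{eq:cross} is the value obtained by pairing opposite entries. It exceeds the least of the three values if and only if the four entries read
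\begin{equation}\label{eq:bad}
x,\ y,\ x,\ z\quad\text{in cyclic order, with } x=\pm m,\ y\ne x,\ z\ne x.
\end{equation}

The sum of these least values over all sets of four positions does not depend on the rearrangement. It is thus a common lower bound for the second sum in \eqref{eq:cross}, attained exactly when the pattern \eqref{eq:bad} never occurs. This happens exactly when the entries equal to $m$ are cyclically consecutive and so are the entries equal to $-m$. By \eqref{eq:estar}, these words are the rotations of $e^*$ and of its reversal.
\end{proof}

The main theorem now follows.

\begin{proof}[Proof of Theorem \ref{main}]
By Lemmas \ref{lem:values} and \ref{lem:order}, the words maximizing $f$ on $\W$ are the rotations of $e^*=e(\Lambda)$ and of its reversal. By Lemmas \ref{lem:words} and \ref{lem:size}, the partitions of largest size are exactly $\Lambda$ and $\Lambda'$, and they coincide if and only if the reversal of $e^*$ is a rotation of $e^*$. This is the case if $k=0$ or $c=-m$, since $e^*$ then consists of two constant blocks. Otherwise $c$ occurs just once, and it is preceded by $m$ in $e^*$ but by $-m$ in the reversal. Finally, $k=0$ means that $s=2$, and $c=-m$ means that $m=1$ and $s$ is odd.

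To compute $|\Lambda|=f(e^*)$, rotate $e^*$ to $(-m,\ldots,-m,m,\ldots,m,c)$. The partial sums of this word are $b_i=m|i-n|-mn$ for $0\le i\le s-1$. Lemma \ref{lem:size} gives $|\Lambda|=(m^2A+mB)/2$, where
\[
A=\sum_{-n\le i<j\le k}(|j|-|i|)^2=s\sum_{i=-n}^{k}i^2-\Big(\sum_{i=-n}^{k}|i|\Big)^2,
\qquad
B=\sum_{-n\le i<j\le k}(|j|-|i|).
\]
If $s=2n+1$, then $k=n$. The symmetry $(i,j)\mapsto(-j,-i)$ gives $B=0$, and
\[
A=\frac{n(n+1)(2n+1)^2}{3}-n^2(n+1)^2=\frac{n(n+1)(n^2+n+1)}{3}.
\]
If $s=2n$, then $k=n-1$. The same symmetry cancels the terms of $B$ with $i>-n$, so
\[
B=\sum_{|j|<n}(|j|-n)=-n^2,
\qquad
A=\frac{2n^2(2n^2+1)}{3}-n^4=\frac{n^2(n^2+2)}{3}.
\]
In both cases $n=t-1$, and we obtain the stated formula.
\end{proof}

\section{Discussions}

The two adjustments in Section \ref{sec:adjust} rely only on the entries of a word having a fixed sum and lying in a fixed interval. Baek, Nam and Yu \cite{BNY} showed that $(s_1,s_2,s_3)$-core partitions are described by words of this kind whenever $\gcd(s_1,s_2)=1$ and $s_1$ divides $s_2+s_3$. We therefore expect the same argument to apply to that family, which includes the triples of \cite{CLN}, but we have not carried this out here. For other sets of moduli, the description in \cite{BNY} bounds sums of several consecutive entries, and Lemma \ref{lem:values} would need a replacement.

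\begin{thebibliography}{99}

\bibitem{Amd} T. Amdeberhan. Theorems, problems and conjectures. arXiv:1207.4045.

\bibitem{And} J. Anderson. Partitions which are simultaneously $t_1$- and $t_2$-core. \emph{Discrete Math.}, 248:237--243, 2002.

\bibitem{BNY} J. Baek, H. Nam, and M. Yu. Johnson's bijections and their application to counting simultaneous core partitions. \emph{European J. Combin.}, 75:43--54, 2019.

\bibitem{CLN} H. Cho, K. Lee, and H. Nam. The largest size of $(t,t+d,t+2d)$-core partitions. \emph{Electron. J. Combin.}, 32(2):\#P2.52, 2025.

\bibitem{DM} A. Dvoretzky and T. Motzkin. A problem of arrangements. \emph{Duke Math. J.}, 14(2):305--313, 1947.

\bibitem{EZ} C. Even-Zohar. Sizes of simultaneous core partitions. arXiv:2003.13671.

\bibitem{GKS} F. Garvan, D. Kim, and D. Stanton. Cranks and $t$-cores. \emph{Invent. Math.}, 101(1):1--17, 1990.

\bibitem{JK} G. James and A. Kerber. \emph{The Representation Theory of the Symmetric Group}. Addison-Wesley, 1981.

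\bibitem{Joh} P. Johnson. Lattice points and simultaneous core partitions. \emph{Electron. J. Combin.}, 25(3):\#P3.47, 2018.

\bibitem{Mac} I. G. Macdonald. \emph{Symmetric Functions and Hall Polynomials}. Second edition, Oxford University Press, 1995.

\bibitem{NS} R. Nath and J. A. Sellers. Abaci structures of $(s,ms\pm1)$-core partitions. \emph{Electron. J. Combin.}, 24(1):\#P1.5, 2017.

\bibitem{OS} J. B. Olsson and D. Stanton. Block inclusions and cores of partitions. \emph{Aequationes Math.}, 74:90--110, 2007.

\bibitem{SX} Y. Sha and H. Xiong. Proof of a conjecture of Nath and Sellers on simultaneous core partitions. \emph{Electron. J. Combin.}, 31(2):\#P2.8, 2024.

\bibitem{Wang} V. Y. Wang. Simultaneous core partitions: parameterizations and sums. \emph{Electron. J. Combin.}, 23(1):\#P1.4, 2016.

\bibitem{Xio} H. Xiong. On the largest size of $(t,t+1,\ldots,t+p)$-core partitions. \emph{Discrete Math.}, 339(1):308--317, 2016.

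\bibitem{YZZ} J. Y. X. Yang, M. X. X. Zhong, and R. D. P. Zhou. On the enumeration of $(s,s+1,s+2)$-core partitions. \emph{European J. Combin.}, 49:203--217, 2015.

\end{thebibliography}

\end{document}
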